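\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\E}{\mathsf{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tc}{T_{\rm coll}}
\newcommand{\Tna}{T_{\rm na}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Velocity correlations in dense granular shear flow with persistent collision partners:\\
Exact results for the collisional temperature, dissipation and stresses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the pre-collisional velocity correlation in a many-body model of dense granular shear flow, where particles collide repeatedly with the same partners. The collision rule is that of inelastic hard spheres, the collision times are Poissonian, and molecular chaos is not assumed. For an arbitrary evolving network of partners and any restitution coefficient $e<1$, the granular temperature is exactly $(1+e)/2$ times a weighted collisional temperature, plus the temperature of a nonaffine flow. Repeated inelastic collisions alone do not lower the collisional temperature: in an fcc cage the effect vanishes identically. For randomly renewed networks, the collisional temperature, the dissipation rate and the shear stress follow exactly from the vibrational spectrum. The ratio of the kinetic theory dissipation to the true one has the form $L=1+(1-e)\Lambda$, previously known as a fit to simulations, with bounds on $\Lambda$ that do not involve $e$. In three dimensions and for long-lived partners, the collisional temperature vanishes at the isostatic point while the granular temperature diverges. In high dimensions, $\Lambda$ is positive and is given in closed form, and the normal stress is at most $L^{-1/2}$ times its kinetic theory value.
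\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Sheared grains at moderate density behave much like a dense gas, and their constitutive relations follow from the Enskog kinetic theory~\cite{Garzo}. The theory has recently been carried to all orders in the shear rate, within Grad's closure, for packing fractions $\nu\le 0.5$~\cite{Iizuka}. It rests on the molecular chaos assumption, that the velocities of two particles are independent just before they collide.

This assumption fails at higher density. Mitarai and Nakanishi~\cite{MN} simulated inelastic hard spheres and found the dissipation rate $\Gamma$ and the normal stress $N$ to lie below the theoretical values. They recovered agreement by replacing the granular temperature $T$ with a smaller {\it collisional temperature} $\Tc$, measured from the relative normal velocity of colliding pairs. They attributed $\Tc<T$ to repeated inelastic collisions between the same partners, and remarked that collective motion might also contribute. The shear stress $S$ was reduced as well for strong inelasticity, which they left unexplained. Pre-collisional correlations were also measured by Lois {\it et al.}~\cite{Lois}, and the relative velocity distribution was analyzed in detail by Kumaran~\cite{Kumaran}.

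In the extended kinetic theory of Jenkins~\cite{Jenkins}, the effect is represented by dividing $\Gamma$ by a phenomenological correlation length $L$, in units of the particle diameter. Simulations of simple shear are fitted by~\cite{Berzi}
\begin{equation}
L=1+(1-e)\,\frac{26}{15}\,\frac{\nu-0.49}{\nu_{\rm rcp}-\nu}
\label{fit}
\end{equation}
for $\nu>0.49$, where $e$ is the restitution coefficient and $\nu_{\rm rcp}$ is the random close packing fraction.

Other approaches to the dense regime include mode-coupling approximations~\cite{MCT} and scaling theories of the nonaffine motion near jamming~\cite{Lerner}. Exact treatments are available for inelastic Maxwell models, whose collision rate does not depend on the velocities, but these have been studied mainly under molecular chaos~\cite{Maxwell} or on regular lattices~\cite{Lattice}. To our knowledge, neither $\Tc$ nor the form of Eq.~(\ref{fit}) has been derived from a many-body collisional dynamics without a closure.

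Here we give such a derivation for a Maxwell model in which each particle keeps its collision partners for a finite time. All recollisions are retained, and the inelasticity is arbitrary. We calculate the quantity that had to be measured in Ref.~\cite{MN}, identify the condition under which it is reduced, and obtain the shear stress from the same calculation. The results are exact for this model. They are not proofs for deterministic hard sphere motion, and the statistics of the partner network is an input, which we do not derive from $\nu$.

Section~\ref{model} defines the model and gives its kinetic theory. The steady state is analyzed in section~\ref{results}. Section~\ref{discussion} relates the results to the published simulations and summarizes them.

\section{Persistent partner model and the kinetic theory}\label{model}

We consider $N_p$ smooth spheres in $d\ge2$ dimensions with $0\le e<1$. The mean flow is along $x$ and its gradient along $z$. The mass, the diameter and the shear rate are set to unity. The velocities $\bm v_i$ relative to the mean flow are collected into one vector $v$ with zero total momentum, which has $D=d(N_p-1)$ independent components. The granular temperature is $T=\E|v|^2/D$, where $\E$ is the steady state expectation.

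A pair of collision partners $\alpha=(i,j)$, with unit normal $\bm n_\alpha$ from $j$ to $i$, will be called a contact, although the particles touch only instantaneously. Its relative normal velocity is $\sqrt2\,c_\alpha$, where
\begin{equation}
c_\alpha=s_\alpha\cdot v+b_\alpha,\qquad b_\alpha=n_{\alpha,x}n_{\alpha,z}/\sqrt2 .
\end{equation}
The unit vector $s_\alpha$ has the entries $\bm n_\alpha/\sqrt2$ for particle $i$ and $-\bm n_\alpha/\sqrt2$ for particle $j$. The term $b_\alpha$ comes from the mean flow. The hard sphere collision rule reads
\begin{equation}
v^*=v-(1+e)c_\alpha s_\alpha .
\label{rule}
\end{equation}

The model is specified by three assumptions. (i) The contacts, their normals and their collision rates $\lambda_\alpha$ form a stationary process, the network, which is not influenced by the velocities. The rates and the number of contacts are bounded. (ii) Given the network history, each contact collides at independent Poisson times with rate $\lambda_\alpha$, whatever the value and sign of $c_\alpha$. (iii) The vector $v$ is constant between collisions. This omits the kinetic part of the stress, as is usual in the dense limit.

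The average over collisions, taken just before they occur, is
$\av{f}=\E\sum_\alpha\lambda_\alpha f_\alpha/\E\sum_\alpha\lambda_\alpha$. We define
\begin{equation}
\Tc=\av{c^2},\qquad T_s=\av{b^2}.
\end{equation}
As in Ref.~\cite{MN}, $\Tc$ is normalized to equal $T$ for random collisions without shear. For isotropic normals $T_s=1/[2d(d+2)]$. With the number density $n$ and the collision frequency per particle $\omega_0$,
\begin{align}
\Gamma&=\tfrac14(1-e^2)\,n\omega_0\Tc ,\label{Gam}\\
S&=\tfrac12(1+e)\,n\omega_0\av{cb},\\
N&=\frac{1+e}{2\sqrt2\,d}\,n\omega_0\av{|c|}.\label{Ndef}
\end{align}
Equation (\ref{Ndef}) is the hard sphere virial formula, which counts every impulse as repulsive. Since receding pairs also collide in the model, it is our definition of the normal stress.

For any vector $W$, a collision changes $|v-W|^2$ by
\begin{equation}
(1+e)\left[2c_\alpha(b_\alpha+s_\alpha\cdot W)-(1-e)c_\alpha^2\right].
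\label{jump}
\end{equation}
Taking $W=0$ gives the energy balance $S=\Gamma$, that is,
\begin{equation}
(1-e)\Tc=2\av{cb}.
\label{balance}
\end{equation}

In the kinetic theory, the velocities are independent of each other and of the network. When $\av{\bm n\bm n}$ is isotropic, this gives
\begin{equation}
\av{c^2}=T+T_s,\qquad \av{cb}=T_s .
\label{chaos}
\end{equation}
Equation (\ref{balance}) then yields $T=(1+e)/[30(1-e)]$ for isotropic normals in $d=3$. As $e\to1$, this differs from the dense limit of the hard sphere theory~\cite{Garzo} only by the factor $1+\pi/12$.

Let $\Gamma_0$, $S_0$ and $N_0$ be obtained from Eq.~(\ref{chaos}) with the true values of $T$ and $\omega_0$, and with a Gaussian $c$ in $N_0$. This is the type of comparison made in Ref.~\cite{MN}. We measure the correlations by
\begin{equation}
L=\frac{\Gamma_0}{\Gamma}=\frac{T+T_s}{\Tc},\qquad
\rho=\frac{S}{S_0}=\frac{\av{cb}}{T_s}.
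\end{equation}
By Eq.~(\ref{balance}),
\begin{equation}
\Tc=\frac{2\rho T_s}{1-e}.
\label{Tcoll}
\end{equation}
The problem is to find $\rho$ and $T$ without using Eq.~(\ref{chaos}).

\section{Steady state without molecular chaos}\label{results}

\subsection{Arbitrary networks}

\subsubsection{Decomposition of the granular temperature}

Let $d\mu_\alpha$ be the number of collisions of contact $\alpha$ in $dt$ minus $\lambda_\alpha dt$. These increments have mean zero and variance $\lambda_\alpha dt$, and are uncorrelated with each other and with the past. Equation (\ref{rule}) becomes
\begin{equation}
dv=-(\mathcal Hv+\Xi)\,dt-(1+e)\sum_\alpha c_\alpha s_\alpha\,d\mu_\alpha ,
\label{sde}
\end{equation}
with
\[
\mathcal H=(1+e)\sum_\alpha\lambda_\alpha s_\alpha s_\alpha^{\sf T},\quad
\Xi=(1+e)\sum_\alpha\lambda_\alpha b_\alpha s_\alpha .
\]
Here $-\Xi$ is the mean force that the affine flow would exert on the particles. Let $U(t,u)$ be the propagator of $\dot x=-\mathcal H(t)x$, which has norm at most one. We assume $U(t,0)\to0$ as $t\to\infty$, so that no mode escapes collisions forever, and consider a steady state with finite $T$.

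The {\it nonaffine velocity} $V$ is the mean of $v$ for a given network history. It is the stationary solution of
\begin{equation}
\dot V=-\mathcal HV-\Xi ,
\label{Veq}
\end{equation}
and involves $e$ only through the rates $(1+e)\lambda_\alpha$. We put $\Tna=\E|V|^2/D$. To each contact present at time zero we assign the relaxation time
$\tau_\alpha=\int_0^\infty|U(t,0)s_\alpha|^2dt$. Our first result is
\begin{align}
\rho T_s&=\av{(b+s\cdot V)^2}=T_s-\av{(s\cdot V)^2},\label{rhogen}\\
T&=\frac{1+e}{2}\,\frac{\av{\tau c^2}}{\av{\tau}}+\Tna .\label{Tgen}
\end{align}

To derive Eq.~(\ref{rhogen}), put $r_\alpha=b_\alpha+s_\alpha\cdot V$, so that $\av{cb}=\av{rb}$. The stationarity of $\E|V|^2$ under Eq.~(\ref{Veq}) gives $\av{r\,s\cdot V}=0$. Substituting $b=r-s\cdot V$, we find $\av{rb}=\av{r^2}$ and $T_s=\av{r^2}+\av{(s\cdot V)^2}$.

To derive Eq.~(\ref{Tgen}), we solve Eq.~(\ref{sde}) for $w=v-V$:
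\begin{align}
w(0)={}&U(0,-t)w(-t)\nonumber\\
&-(1+e)\int_{-t}^0\sum_\alpha U(0,u)s_\alpha c_\alpha\,d\mu_\alpha(u).
\end{align}
By stationarity, the first term has the mean square $\E|U(t,0)w(0)|^2$, which tends to zero by dominated convergence. In the mean square of the integral only the diagonal terms survive. Shifting the time $u$ to zero in each of them gives
\begin{equation}
\E|w|^2=(1+e)^2\,\E\sum_\alpha\lambda_\alpha\tau_\alpha c_\alpha^2 .
\label{w2}
\end{equation}
On the other hand,
\[
\partial_u\tr[U(0,u)U(0,u)^{\sf T}]=2(1+e)\sum_\alpha\lambda_\alpha|U(0,u)s_\alpha|^2 .
\]
Integrating over $u<0$ and making the same shift, we obtain the sum rule
\begin{equation}
D=2(1+e)\,\E\sum_\alpha\lambda_\alpha\tau_\alpha .
\label{sumrule}
\end{equation}
The ratio of Eqs.~(\ref{w2}) and (\ref{sumrule}), with $\E|v|^2=\E|w|^2+\E|V|^2$, is Eq.~(\ref{Tgen}).

\subsubsection{Origin of the reduced collisional temperature}

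Equation (\ref{rhogen}) shows that $\rho\le1$ on every network, with equality only when $\Xi$ vanishes identically. When all $\tau_\alpha$ have the same constant value, Eqs.~(\ref{Tcoll}) and (\ref{Tgen}) give
\begin{align}
T-\Tc&=\Tna-\rho T_s ,\label{diff}\\
L&=1+(1-e)\,\frac{\Tna/T_s+1-\rho}{2\rho}.\label{Lhom}
\end{align}
On such a network, the kinetic theory overestimates the dissipation {\it if and only if} the affine flow leaves unbalanced forces on the particles.

As an example, take the nearest neighbors of a periodic fcc crystal in a cubic box as permanent partners with equal rates. This network is rigid, so $\mathcal H>0$. The difference $x$ of two solutions obeys $d\E|x|^2/dt=-(1-e)\E\,x\cdot\mathcal Hx$, and there is a unique steady state. All contacts are equivalent by symmetry. Opposite neighbors have equal $b_\alpha$, so that $\Xi=0$. Hence $L=\rho=1$ for every $e<1$, although the same pairs collide inelastically forever. The reason is that the shear supplies energy along the same vectors $s_\alpha$ along which the collisions remove it.

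For any frozen rigid network, $V$ minimizes $\sum_\alpha\lambda_\alpha(b_\alpha+s_\alpha\cdot V)^2$. Then $\rho$ is the ratio of the relaxed to the affine shear modulus of unstressed springs with stiffnesses $\lambda_\alpha$~\cite{LM}. In this frozen case Eq.~(\ref{rule}) is an over-relaxed randomized Kaczmarz iteration, for which fluctuation around the least squares solution is well known~\cite{Kaczmarz}.

\subsection{Randomly renewed networks}

\subsubsection{Setup}

We now let the shear replace the partners. Fix a simple graph with $N_p$ vertices, $M$ edges and maximum degree $Z$. At Poisson times of rate $\kappa$, the particles are placed on the vertices in random order, and every edge receives an independent isotropic normal, as in the random spring networks of Ref.~\cite{Block}. All contacts have the rate $\lambda$. The parameters are
\begin{equation}
A=\frac{a}{\kappa},\qquad a=(1+e)\lambda,\qquad \zeta=\frac MD .
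\end{equation}
Thus $A/(1+e)$ is the mean number of collisions per partner, and $\zeta=1$ is the isostatic point. Let $R$ be the matrix with rows $s_\alpha$ and let $H=R^{\sf T}R$ be the dynamical matrix. Its spectrum enters through the increasing function
\begin{equation}
F(A)=\frac1D\,\E\tr\frac{AH}{1+AH}.
\end{equation}

We use two symmetries. (a) Averaging a matrix $Y$ on the velocity space over relabelings and common rotations gives $(\tr Y/D)$ times the identity. (b) Reversing one normal reverses $s_\alpha$ but preserves $b_\alpha$ and $H$, while a common rotation preserves all products $s_\alpha\cdot f(H)s_\beta$. Therefore $b_\alpha b_\beta$ averages to $T_s\delta_{\alpha\beta}$ in the quadratic forms below. A network considered up to these operations will be called a {\it shape}.

By (a), each network multiplies the mean square difference of two solutions by a fixed factor smaller than one, both for Eq.~(\ref{rule}) and for Eq.~(\ref{Veq}). Hence $U\to0$, and there is a unique steady state with finite $T$. In it, the age $t$ of the current network has the density $\kappa\exp(-\kappa t)$. The velocity $v_0$ at the last renewal has the steady distribution, has mean zero, and is independent of the current network. A newly formed pair therefore has $\E c^2=T+T_s$.

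\subsubsection{The collisional temperature and the shear stress}

For every graph, dimension and restitution coefficient, we find
\begin{equation}
\rho=1-\frac{F(A)}{\zeta},\qquad
\Tna=2AT_s\left[1-\frac{F(A)}{F(2A)}\right].
\label{spectral}
\end{equation}
With Eqs.~(\ref{Gam}) and (\ref{Tcoll}), this determines $\Tc$, $\Gamma$ and $S$. In particular, $\Tc$ and $S/S_0$ decrease strictly with the number of collisions per partner.

To see this, note that for a given current network of age $t$ the vector $(c_\alpha)$ has the mean $P(t)b$, where $P(t)=\exp(-atRR^{\sf T})$. The average over $t$ is $(1+ARR^{\sf T})^{-1}b$. By (b), $\rho=\E\tr(1+ARR^{\sf T})^{-1}/M$. This is the first formula, because $RR^{\sf T}$ and $H$ have the same nonzero eigenvalues.

For the second formula, put $Q(t)=\exp(-atH)$. Equation (\ref{Veq}) gives
\[
V=Q(t)V_0-\frac{1-Q(t)}{H}\,R^{\sf T}b ,
\]
where $V_0$ has mean zero and is independent of the current network. Squaring and averaging with (a) and (b),
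\begin{align}
D\Tna={}&\Tna\,\E\tr\frac1{1+2AH}\nonumber\\
&+T_s\,\E\tr\frac{2A^2H}{(1+AH)(1+2AH)} .
\label{Tnaeq}
\end{align}
The last expectation equals $2AD[F(2A)-F(A)]$, and Eq.~(\ref{spectral}) follows.

\subsubsection{The granular temperature and the dissipation rate}

The contacts of a disordered network are not equivalent. We describe their spread by
\begin{equation}
g_\alpha=s_\alpha\cdot(1+2AH)^{-1}s_\alpha,\qquad
\delta^2=\frac{\av{g^2}}{\av{g}^2}-1 .
\end{equation}
The correction to Eqs.~(\ref{diff}) and (\ref{Lhom}) turns out to be of second order in $\delta$ and of definite sign:
\begin{gather}
T=\frac{1+e}2\Tc+\Tna-(1-\rho)T_s\Delta ,\label{Tren}\\
0\le\Delta\le\delta^2\min\left\{\frac{1+e}{1-e},\,1+A(Z+1)\right\}.\label{Delta}
\end{gather}
Equivalently,
\begin{equation}
\begin{gathered}
L=1+(1-e)\Lambda,\\
\Lambda=\frac{\Tna/T_s+(1-\rho)(1-\Delta)}{2\rho}.
\end{gathered}
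\label{main}
\end{equation}
For a given graph and $A$, the coefficient $\Lambda$ thus lies between two numbers that do not depend on $e$.

We derive this from a closed equation for $\theta_\alpha$, the mean of $c_\alpha^2$ for a given shape. At age $t$, Eq.~(\ref{sde}) gives
\begin{align}
c_\alpha={}&[P(t)b]_\alpha+s_\alpha\cdot Q(t)v_0\nonumber\\
&-(1+e)\int_0^t\sum_\beta[s_\alpha\cdot Q(t-u)s_\beta]\,c_\beta\,d\mu_\beta(u).
\end{align}
The three terms are uncorrelated. After the average over $t$, the first has the mean square
$T_s[(1+2ARR^{\sf T})^{-1}]_{\alpha\alpha}=T_s(1-2Ag_\alpha)$ by (b), and the second has $Tg_\alpha$ by (a). The mean square of the third is a convolution in time, which factorizes under the exponential weight. Writing $\eta=(1+e)/2$ and $\varepsilon=1-\eta$, we obtain
\begin{gather}
\theta=T_s\bm 1+(T-2AT_s)\,g+\eta K\theta ,\label{theta}\\
K_{\alpha\beta}=2a\int_0^\infty\exp(-\kappa t)\,[s_\alpha\cdot Q(t)s_\beta]^2dt ,
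\end{gather}
where $\bm 1=(1,\dots,1)$. The matrix $K$ is symmetric with nonnegative entries. Summing over $\beta$ gives $K\bm1=\bm1-g$.

A contact shares a particle with at most $2(Z-1)$ others, each with $(s_\alpha\cdot s_\beta)^2\le1/4$. Hence $s_\alpha\cdot Hs_\alpha\le(Z+1)/2$. Jensen's inequality and $H\ge s_\alpha s_\alpha^{\sf T}$ give
\begin{equation}
g_*\equiv\frac1{1+A(Z+1)}\le g_\alpha\le\frac1{1+2A}.
\label{grange}
\end{equation}
The row sums of $K$ are thus at most $1-g_*$, and every eigenvalue $x$ of $1-K$ satisfies $x\ge g_*$.

Define an average over these eigenvalues by $\{f(x)\}=\E[\bm1\cdot f(1-K)\bm1]/M$. Then $\{x\}=\av g$ and $\{x^2\}=\av{g^2}$. Put $J=\{x/(\varepsilon+\eta x)\}$, so that $\{1/(\varepsilon+\eta x)\}=(1-\eta J)/\varepsilon$. Solving Eq.~(\ref{theta}) and averaging over the contacts,
\[
\Tc=T_s\frac{1-\eta J}{\varepsilon}+(T-2AT_s)J .
\]
Since $\Tc=\rho T_s/\varepsilon$, this determines the temperature:
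\begin{equation}
T=2AT_s+\frac{T_s}{\varepsilon}\left[\eta-\frac{1-\rho}{J}\right].
\label{TJ}
\end{equation}
We define $\Delta$ by $1/J=\varepsilon/\av g+\eta+\varepsilon\Delta$. With $\av g=F(2A)/(2A\zeta)$ and Eq.~(\ref{spectral}), Eq.~(\ref{TJ}) becomes Eq.~(\ref{Tren}).

It remains to bound $\Delta$. The function $x/(\varepsilon+\eta x)$ is concave, which gives $\Delta\ge0$. The Cauchy--Schwarz inequality $\{x\}^2\le J\{x(\varepsilon+\eta x)\}$ gives $\Delta\le\eta\delta^2/\varepsilon$. The inequality $1\le J\{(\varepsilon+\eta x)/x\}$ gives
\[
\Delta\le\{1/x\}-\frac1{\av g}=\frac{\{(x-\av g)^2/x\}}{\av g^2}\le\frac{\delta^2}{g_*}.
\]
This proves Eq.~(\ref{Delta}).

A variable in $[p,q]$ has relative variance at most $(q-p)^2/(4pq)$, so Eq.~(\ref{grange}) implies
$\Delta\le A^2(Z-1)^2/[4(1+2A)]$. Hence $L>1$ for all $e<1$ when $A(Z-1)\le2$. At the other extreme, $L>1$ whenever $2\rho<1-e$, because then $\Tc<T_s$.

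A graph of disjoint pairs provides a check. There $\delta=0$ and $F=\zeta A/(1+A)$, so that Eq.~(\ref{main}) gives $L=1+(1-e^2)\lambda/\kappa$. The same value follows directly from the fact that each collision of an isolated pair multiplies $c_\alpha$ by $-e$.

\subsubsection{Approach to the isostatic point in three dimensions}

Let $d=3$ and $\zeta>1$, and let the graph contain three edge-disjoint spanning trees. For long-lived partners we find
\begin{align}
\lim_{A\to\infty}\Tc&=\frac{2T_s}{1-e}\,\frac{\zeta-1}{\zeta},\label{iso1}\\
\liminf_{A\to\infty}T&\ge\frac{\zeta T_s}{Z\sqrt{\zeta-1}}\arctan\frac1{\sqrt{\zeta-1}} .\label{iso2}
\end{align}
As the mean number of partners decreases to six at bounded $Z$, the collisional temperature vanishes and the granular temperature diverges. Their ratio is at most of order $(\zeta-1)^{3/2}/(1-e)$, uniformly in the system size.

The tree condition is the standard criterion for rigidity with generic normals~\cite{WW}. Indeed, $H$ is invertible if the three trees carry normals along the three coordinate axes. Since $\det H$ is a polynomial in the normals, $H$ is invertible with probability one. Thus $F(A)\to1$, which gives Eq.~(\ref{iso1}). By Eq.~(\ref{Tnaeq}) and monotone convergence, $\Tna\to T_s\E\tr H^{-1}/D$. Since $T\ge\Tna$ by Eq.~(\ref{Tgen}), we need a lower bound on this trace.

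Write $s_\alpha=I_\alpha\bm n_\alpha$, where the isometry $I_\alpha$ maps a three-vector to a relative motion of the pair. With $p=1/A$, put
\[
B=I_\alpha^{\sf T}(p+H-s_\alpha s_\alpha^{\sf T})^{-1}I_\alpha,\quad
B'=I_\alpha^{\sf T}(p+H)^{-1}I_\alpha .
\]
The $3\times3$ matrix $B$ is independent of $\bm n_\alpha$. The Sherman--Morrison formula gives $B'=(B^{-1}+\bm n_\alpha\bm n_\alpha^{\sf T})^{-1}$ and, with Eq.~(\ref{spectral}), $\rho=\av{(1+\bm n\cdot B\bm n)^{-1}}$.

Let $\chi$ be the largest eigenvalue of $B$, with unit eigenvector $\bm k$. Then $\rho\ge\av{(1+\chi)^{-1}}$ and
$\tr B'\ge[\chi^{-1}+(\bm k\cdot\bm n_\alpha)^2]^{-1}$. In three dimensions $\bm k\cdot\bm n_\alpha$ is uniform on $[-1,1]$, so that
\[
\av{\tr B'}\ge\av{\sqrt\chi\arctan\sqrt\chi}=\av{h((1+\chi)^{-1})},
\]
where $h(\cos^2\phi)=\phi\tan\phi$. The derivative $h'=-\frac12(1+2\phi/\sin2\phi)/\cos^2\phi$ shows that $h$ is decreasing and convex. Therefore $\av{\tr B'}\ge h(\rho)$.

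Finally, $\sum_\alpha I_\alpha I_\alpha^{\sf T}$ is half the graph Laplacian, acting on each Cartesian component, and its norm is at most $Z$. Hence $\E\tr(p+H)^{-1}\ge Mh(\rho)/Z$. Letting $p\to0$, with $\rho\to1-1/\zeta$, gives Eq.~(\ref{iso2}).

\subsection{The limit of high dimension}

\subsubsection{Solution in closed form}

Take any sequence of $Z$-regular graphs with $d\to\infty$ at fixed $A$, $e$ and $Z/2d$. Since $N_p>Z$, we may identify $Z/2d$ with $\zeta$. We show below that $\delta\to0$ and that $F$ tends to
\begin{equation}
F(A)=\frac{1+(1+\zeta)A-\sqrt{[1+(1+\zeta)A]^2-4\zeta A^2}}{2A}.
\label{MP}
\end{equation}
Then $\Delta\to0$ by Eq.~(\ref{Delta}), and Eqs.~(\ref{diff}), (\ref{Lhom}), (\ref{spectral}) and (\ref{MP}) give $T$, $\Tc$, $\Gamma$ and $S$ explicitly. The coefficient $\Lambda$ is independent of $e$, and it is positive for all $A>0$ and $\zeta>0$.

For $A\ll1$ we have $\Lambda\simeq A$. For $A\gg1$ the leading terms are
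\begin{equation}
\begin{array}{c|ccc}
 &\rho&\Tna/T_s&\Lambda\\ \hline
\zeta<1&\dfrac1{(1-\zeta)A}&\dfrac1{1-\zeta}&\dfrac{2-\zeta}2A\rule{0pt}{18pt}\\[9pt]
\zeta=1&A^{-1/2}&(2-\sqrt2)A^{1/2}&\dfrac{2-\sqrt2}2A\\[9pt]
\zeta>1&\dfrac{\zeta-1}\zeta&\dfrac1{\zeta-1}&\dfrac{2\zeta-1}{2(\zeta-1)^2}
\end{array}
\label{limits}
\end{equation}
By Eq.~(\ref{diff}), long-lived partners give $\Tc<T$ for every $e<1$ when $\zeta<(3+\sqrt5)/2$.

Equation (\ref{MP}) expresses the Marchenko--Pastur law, which is known for these matrices on random graphs~\cite{Block}. The dependence of $\rho$ and $\Tna$ on $\zeta-1$ at $A=\infty$ is that of the modulus and the nonaffine displacement of spring networks~\cite{Springs}. We give a derivation because we also need $\delta\to0$.

Let $G=(1+AH)^{-1}$ act on all $dN_p$ components, let $G_{ij}$ be its $d\times d$ blocks, and put $y_{ij}=\tr G_{ij}/d$ and $y_i=y_{ii}$. From $0<G\le1$ we have $\sum_jy_{ij}^2\le\tr(G^2)_{ii}/d\le1$. The mean of $|y_{ij}|$ over the partners of $i$ is therefore at most $Z^{-1/2}$. Jensen's inequality with $\tr H_{ii}=Z/2$ gives $(1+A\zeta)^{-1}\le y_i\le1$.

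Let $G^\alpha$ be $G$ without the contact $\alpha=(i,j)$. It is independent of $\bm n_\alpha$, it changes each $y_{kl}$ by at most $1/d$, and
\begin{equation}
Gs_\alpha=\frac{G^\alpha s_\alpha}{1+A\,s_\alpha\cdot G^\alpha s_\alpha}.
\label{SM}
\end{equation}
We use concentration on the sphere~\cite{Ledoux}: for a fixed matrix $Y$ of norm at most one, $|\bm n\cdot Y\bm n-\tr Y/d|$ exceeds $u$ with probability at most $2\exp(-du^2/C_0)$, where $C_0$ is an absolute constant. The largest of $m\ge2$ such deviations thus has mean $O(\sqrt{\ln m/d})$. Up to these deviations, $s_\alpha\cdot G^\alpha s_\alpha$ equals $(y_i+y_j)/2-y_{ij}$, and the part of this scalar product belonging to particle $i$ equals $(y_i-y_{ij})/2$.

Inserting Eq.~(\ref{SM}) into the trace of the $ii$ block of $G+AGH=1$, we get
\begin{equation}
y_i=\Bigg[1+\frac{A\zeta}{Z}\sum_{j\sim i}\frac1{1+A(y_i+y_j)/2}\Bigg]^{-1}+\mathcal E_i ,
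\label{fixed}
\end{equation}
where $j\sim i$ denotes the partners of $i$. The error $|\mathcal E_i|$ is at most a constant times the sum of $d^{-1/2}$ and the largest deviation among the contacts of $i$. Without the error, Eq.~(\ref{fixed}) has the uniform solution $y>0$ with $y[1+A\zeta/(1+Ay)]=1$.

In the variables $\ln y_i$, the first term on the right of Eq.~(\ref{fixed}) is a contraction in the maximum norm, with the factor $k_0=A\zeta/(1+A\zeta)$. It involves only $i$ and its partners. Iteration therefore gives
\[
|\ln(y_i/y)|\le C\sum_{l\ge0}k_0^{\,l}\max_{{\rm dist}(i,j)\le l}|\mathcal E_j| ,
\]
with $C$ independent of $d$ and $N_p$. The $l$th maximum involves at most $(Z+1)^{l+1}$ contacts, so the mean of the right side is $O(\sqrt{\ln d/d})$.

For a randomly chosen contact, Eq.~(\ref{SM}) now gives $s_\alpha\cdot Gs_\alpha\to y/(1+Ay)$ in probability. These quantities are bounded, so the same statement with $2A$ in place of $A$ gives $\delta\to0$. Also $F=\zeta A\av{s\cdot Gs}\to1-y$. This limit is the smaller root of $F=A(1-F)(\zeta-F)$, which is Eq.~(\ref{MP}).

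\subsubsection{The normal stress}

In the same limit, the distribution of $c_\alpha$ becomes a mixture of centered Gaussians, and consequently
\begin{equation}
N/N_0\le L^{-1/2}<1 .
\label{Nbound}
\end{equation}
The value $N_0L^{-1/2}$ results from using a single Gaussian of variance $\Tc$. The prescription of Ref.~\cite{MN} is thus an upper bound on the normal stress of the model.

For the derivation we measure velocities in units of $\sqrt{T_s}$, so that $T$ and $\Tc$ stay bounded. We first bound one Cartesian component. By linearity, $\bm v_i=\sum_\beta b_\beta\bm x_\beta$, where the sum runs over all past and present contacts. Reversing $\bm n_\beta$ reverses only $\bm x_\beta$, so the cross terms vanish in quadratic averages. A common rotation of all normals rotates every $\bm x_\beta$. Using $\E b^4\le9$, $\E n_z^4\le3/d^2$ and the Cauchy--Schwarz inequality in the average over rotations,
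\begin{equation}
\E v_{i,z}^2\le\frac{3\sqrt3}d\,\E|\bm v_i|^2\le3\sqrt3\,T .
\label{vz}
\end{equation}

Now choose a contact $\alpha=(i,j)$ at random, and let $t_1,\dots,t_k$ be its collision times since the last renewal. The number $k$ is geometric with mean $\lambda/\kappa$. Let $v'$ be the velocity obtained by omitting these collisions. Let $\Phi(t,u)$ be the product of the matrices $1-(1+e)s_\beta s_\beta^{\sf T}$ for the other collisions between $u$ and $t$. Both are independent of $\bm n_\alpha$, and
\begin{align}
c_\alpha(t)={}&b_\alpha+s_\alpha\cdot v'(t)\nonumber\\
&-(1+e)\sum_{t_l<t}[s_\alpha\cdot\Phi(t,t_l)s_\alpha]\,c_\alpha(t_l).
\end{align}
The $c_\alpha(t_l)$ are bounded in probability, since $\E\sum_lc_\alpha(t_l)^2=(\lambda/\kappa)\Tc$. As $\|\Phi\|\le1$, each square bracket may be replaced by its average over $\bm n_\alpha$, with an error that vanishes in probability. Solving the resulting triangular system gives
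\[
c_\alpha(t)=q\,b_\alpha+\bm n_\alpha\cdot\bm w+o(1).
\]
Here $q$ and $\bm w$ are independent of $\bm n_\alpha$, and $\bm w$ is a linear combination of $\bm v'_i-\bm v'_j$ at the times $t_l$ and $t$. Its coefficients and $q$ are bounded for given $k$. By Eq.~(\ref{vz}) and $|v-v'|\le2\sum_l|c_\alpha(t_l)|$, the component $w_z$ is bounded in probability.

Write $\bm n_\alpha=\bm\xi/|\bm\xi|$ with a standard Gaussian vector $\bm\xi$. Then
\[
c_\alpha(t)=q\,\xi_x\xi_z+d^{-1/2}\sum_{m\ne z}\xi_mw_m+o(1).
\]
For fixed $q$, $\bm w$ and $\xi_z$, the leading part is a centered Gaussian. Every limit distribution is therefore a mixture of such Gaussians, with some random variance $\Theta$. Fatou's lemma gives $\E\Theta\le\lim\Tc$. The bounded second moment ensures that $\av{|c|}$ converges to $\sqrt{2/\pi}\,\E\sqrt\Theta$ along the same subsequence. Jensen's inequality then yields Eq.~(\ref{Nbound}).

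\subsection{The hard sphere collision rate}

The suppression of dissipation by nonaffine motion does not rely on assumption (ii). Take any frozen network, and let contact $\alpha$ collide at the Enskog rate $\lambda_\alpha(c_\alpha)_-$, where $x_-=\max(-x,0)$. Only approaching pairs now collide. The dissipation rate is proportional to $X=\sum_\alpha\lambda_\alpha\E(c_\alpha)_-^3$. Put $\Psi(W)=\sum_\alpha\lambda_\alpha(b_\alpha+s_\alpha\cdot W)_-^3$. Any steady state with finite third moments satisfies
\begin{equation}
\inf_W\Psi(W)\le X\le\left(\frac2{1-e}\right)^3\inf_W\Psi(W).
\label{hs}
\end{equation}
The lower bound is Jensen's inequality with $W=\E v$. For the upper bound, the stationarity of $\E|v-W|^2$, Eq.~(\ref{jump}) and H\"older's inequality give
\begin{align*}
(1-e)X&=-2\sum_\alpha\lambda_\alpha(b_\alpha+s_\alpha\cdot W)\,\E(c_\alpha)_-^2\\
&\le2\Psi(W)^{1/3}X^{2/3}.
\end{align*}
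Molecular chaos makes the mean of $s_\alpha\cdot v$ vanish, and so predicts $X\ge\Psi(0)$ at every temperature. At fixed $e$ and $\lambda_\alpha$, it therefore overestimates the dissipation by an unbounded factor as $\inf\Psi/\Psi(0)\to0$.

\section{Discussion and summary}\label{discussion}

\subsection{The correlation length of the extended kinetic theory}

Equation (\ref{main}) has the form of the fit (\ref{fit}), and it shows where the factor $1-e$ comes from. The collisional temperature is proportional to $1/(1-e)$ by the energy balance. The nonaffine flow adds to $T$ an amount fixed by the geometry and by $A$. The relative excess is thus proportional to $1-e$, even though the nonaffine flow does not originate in the inelasticity. This agrees with the observation that the discrepancy in $\Gamma$ grows as $e$ decreases~\cite{MN}.

In a real flow, the number of partners and $A$ depend on $\nu$ and may depend on $e$. We have not derived these dependences, and so we do not obtain the coefficient $26/15$ or the density dependence in Eq.~(\ref{fit}). For disordered networks in three dimensions we have the two-sided bound (\ref{Delta}), but we have not shown that $L>1$ for every graph and every $A$.

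\subsection{The shear stress and its ratio to the normal stress}

The relation $S=\rho S_0$ supplies a mechanism for the reduced shear stress found at $e=0.70$ in Ref.~\cite{MN}: the nonaffine flow cancels part of the affine approach velocity of each pair. The excess of $S$ found at $e=0.98$ lies outside the model, in which $\rho\le1$.

If one adopts the empirical rule $N\propto\omega_0\sqrt{\Tc}$ of Ref.~\cite{MN}, then $S/N\propto\sqrt{(1-e)\rho}$. The stress ratio then falls as partners collide more often, which is the trend seen at high density. This last step is an estimate, since Eq.~(\ref{Nbound}) bounds $N$ from one side only.

\subsection{Summary}

We have analyzed sheared inelastic particles with persistent collision partners without assuming molecular chaos. On an arbitrary network, the granular temperature splits exactly into a collisional and a nonaffine part, and the nonaffine flow lowers the shear stress and the collisional temperature. In an fcc cage this flow is absent, and repeated inelastic collisions leave the kinetic theory values of $\Gamma$ and $S$ unchanged.

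For randomly renewed networks, $\Tc$, $\Gamma$ and $S$ are given by the vibrational spectrum, and $L=1+(1-e)\Lambda$ with explicit bounds on $\Lambda$. In three dimensions, $\Tc/T$ vanishes at the isostatic point for long-lived partners. In high dimensions the solution is elementary, and the kinetic theory overestimates the dissipation rate, the normal stress and the shear stress for all parameter values.

\end{document}
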